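# Jamming and linear convergence of bush-based methods for traffic assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dial's Algorithm B has been a standard solver for static traffic assignment since 2006. We prove that it is not globally convergent. On a network with six nodes, one origin-destination pair and increasing costs of degree at most two, it converges from its usual initialization to a flow whose average travel time exceeds the equilibrium one by an arbitrarily large factor. The cause is an infinite sequence of flow shifts cut short by nearly empty arcs, and exact line search does not remove it.

We then show how to restore convergence on every network, using safeguarded stepsizes and one modified pass per origin and iteration. The resulting method needs no problem constants. It has an $O(1/k)$ rate for nondecreasing costs, and a global linear rate for strongly increasing costs, with constants polynomial in the network size in the single origin case. Finally, we show that the decomposition-invariant pairwise Frank-Wolfe method with line search can fail in a similar way on a strongly convex quadratic.

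## 1 Introduction

Bush-based methods compute Wardrop equilibria of large road networks without storing paths. They keep the flow leaving each origin on an acyclic subnetwork, called a bush, which is revised as the costs change. Well known examples are the origin-based algorithm of Bar-Gera [1], Dial's Algorithm B [7] and the variants studied by Nie [14] (see [6, Section 6.4] for a textbook account). Algorithm B repeatedly shifts flow from a longest used route to a shortest route of the bush, and it is routinely used when high accuracy is needed. A shift must stop when it empties an arc, however large the difference in cost. We call such a shift *short*. We are not aware of an argument that controls short shifts in Algorithm B, nor of an example where they prevent convergence.

In this paper, we answer the convergence question for Algorithm B in the negative. Our example covers three natural rules for refreshing paths and costs, and any number of passes between bush updates. It starts from the all-or-nothing assignment and involves no ties. A second example has affine costs, so that the Newton step is an exact line search, and it fails under every tie-breaking rule.

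We then give a repair with global rates. Before a bush is pruned, the method performs a *chained pass*, in which a node is left only when a shift is not short or when no flow remains to be moved. This pass takes at most $3m$ shifts on a network with $m$ arcs. The key to the analysis is that the *longest* path labels of the bushes then follow the Bellman-Ford recursion, up to an error controlled by the decrease of the objective. For the objective gap we obtain an $O(1/k)$ rate in general, an $O(k^{-5/3})$ rate for the quartic BPR costs common in practice, and a linear rate for strongly increasing costs. No strict complementarity is assumed.

Asymptotic convergence is known for bush methods that update routing proportions [1], [9]. Linear rates are known for projection methods in the space of path flows [5] and for Frank-Wolfe (FW) variants [13]. A bush method based on cost scaling is studied in [20]. To our knowledge, no global rate was available for a method built on the shifts and bush updates of Algorithm B. Jamming of feasible direction methods is a classical phenomenon [18], and the flow-effective segments of TAPAS [2] are designed to avoid shifts of negligible size. The chained pass uses two known devices. Selecting segments through the reduced cost of their last arc is done in [19]. Repeating blocked steps while first-order information is held fixed is the short step chain technique of Rinaldi and Zeffiro [15]. The analysis in [15] needs every direction to be within a constant factor of the steepest one. This fails in our setting, because a bush may contain no improving route at all.

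The decomposition-invariant pairwise method of Garber and Meshi [11] makes a similar exchange between a longest and a shortest path, and extends it to a class of 0/1 polytopes. It was proposed with two stepsize options, dyadic steps and line search. The linear rates for this method in [10], [11], [17] concern dyadic steps, while [3], [10] obtain rates with line search by changing the directions. Linear convergence is sometimes attributed to the original line search option as well [16, Section 5.1]. We show that this option need not converge to a minimizer.

The paper is organized as follows. Section 2 fixes the notation. In Section 3, we describe Algorithm B and give the counterexamples. We introduce the chained pass in Section 4 and prove the rates in Section 5. Section 6 deals with the method of Garber and Meshi. A few elementary proofs are collected in the appendix.

## 2 Notation and preliminaries

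Let $G$ be a directed graph with $n\ge2$ nodes and $m$ arcs, possibly parallel. There are $R$ origins, and every node is reachable from every origin. The demand from the origin $r$ to the node $j\ne r$ is $b^r_j\ge0$, and $D$ is the total demand. We write $Z^r$ for the set of nonnegative flows with net inflow $b^r_j$ at every $j\neq r$. The Wardrop equilibria are the solutions of [4]

$$
\min\Big\{f(z)=\sum_e\int_0^{x_e}t_e(s)\,ds\ \Big|\ x=\sum_r z^r,\ z^r\in Z^r\Big\}. \tag{2.1}
$$

The costs $t_e$ are continuous, nonnegative and nondecreasing, and they are $L$-Lipschitz on $[0,D]$. If every $z^r$ has acyclic support then $x_e\le D$ for all $e$. Cancelling a cycle does not increase $f$, so there is a minimizer with acyclic supports. We denote its arc flow by $x^*$ and its value by $f^*$.

An arc $e$ is *used* by $r$ if $z^r_e>0$. A *bush* for $r$ is an acyclic set of arcs that contains the used arcs and through which every node is reachable from $r$. Given costs $c\ge 0$, we write $c(P)$ for the cost of a path $P$. We denote by $\ell_j(B,c)$ and $U_j(B,c)$ the smallest and the largest cost of a path from $r$ to $j$ in the bush $B$, and by $\pi^r_j(c)$ the distance from $r$ to $j$ in $G$. These three functions are 1-Lipschitz in $c$ with respect to $\|\cdot\|_1$.

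The *enlargement* of $B$ (see [6], [14]) is

$$
B^+(c)=B\cup\{e=(i,j)\mid U_i(B,c)+c_e<U_j(B,c)\}.
$$

**Lemma 2.1.** *The set $B^+(c)$ is a bush, and for every arc $e=(i,j)$ of $G$*

$$
\ell_j(B^+(c),c)\le U_i(B,c)+c_e .
$$

Given a feasible $z$ with bushes $B^r$ and costs $c=t(x)$, we measure the violation of the equilibrium conditions by

$$
\Gamma=\max_{r,j}\big(U_j(B^r,c)-\pi^r_j(c)\big).
$$

In particular, $\Gamma$ bounds the excess cost of every used route.

**Proposition 2.1.** *There is a constant $H$, depending only on $G$ and on the set of origins, such that*

$$
f(z)-f^*\le D\,\Gamma,\qquad f(z)-f^*\le H\,\Gamma\,\|x-x^*\|_2 .
$$

*If $R=1$ we can take $H=\sqrt m$.*

Both statements are proved in Section 8.1.

Let $Q$ and $P$ be distinct paths in a bush of $r$, with the same endpoints and no other common node. Together they have at most $n$ arcs. A *shift* of size $\alpha$ from $Q$ to $P$ subtracts $\alpha$ from $z^r$ along $Q$ and adds it along $P$. The largest feasible size is $\bar\alpha=\min_{e\in Q}z_e^r$. We write $g(\alpha)$ for the cost of $Q$ minus the cost of $P$ after the shift, and we call $g=g(0)$ the *gap*. The shift is *short* if $g>0$ and $\alpha=\bar\alpha$.

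## 3 Jamming of Algorithm B

### 3.1 The method

We follow the description in [6]. A *pass* on a bush visits the nodes with positive inflow in reverse topological order. At the node $j$ it considers a shortest path from $r$ to $j$ in the bush and a longest path from $r$ to $j$ made of used arcs. If they end with the same arc, nothing is done. Otherwise, let $P$ and $Q$ be their respective parts after the last common node preceding $j$. Flow is shifted from $Q$ to $P$ with the truncated Newton step

$$
\alpha=\min\Big\{\bar\alpha,\ \frac{\max(g,0)}{\sum_{e\in P\cup Q}t'_e(x_e)}\Big\}. \tag{3.1}
$$

| **Algorithm 1:** Algorithm B |
|---|
| **Initialization.** For every $r$, let $B^r$ be a shortest path tree for $t(0)$, and route all the demand of $r$ on it. |
| 1. **for** every origin $r$: |
| 2. &emsp; delete the unused arcs of $B^r$ lying outside a shortest path tree of $B^r$ |
| 3. &emsp; replace $B^r$ with its enlargement for the current costs |
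| 4. &emsp; do one or more passes on $B^r$ |
| 5. go to Step 1. |

Implementations differ in how often they refresh their data within a pass. The bound $\bar\alpha$ always refers to the current flow. For the other quantities we consider three rules.

- **(B1)** Paths, costs and derivatives are evaluated only at the beginning of the pass.
- **(B2)** Paths are computed at the beginning of the pass, while costs and derivatives are updated after every shift.
- **(B3)** Paths, costs and derivatives are all updated after every shift.

### 3.2 A network with six nodes

Fix $M\ge10$. The network has nodes $0,\dots,5$, demand $M+1$ from $0$ to $3$, and the following ten arcs.

| Role | Arc | Cost at flow $s$ |
|---|---|---|
| main arc of block 1 | $(0,1)$ | $1+s$ |
| side route of block 1 | $(0,1)'$ | $M+1+3s+s^2$ |
| main arc of block 2 | $(1,2)$ | $1+s$ |
| side route of block 2 | $(1,4)$ | $M+2s+s^2$ |
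| | $(4,2)$ | $1+s$ |
| connector | $(2,3)$ | $1+s$ |
| bypass | $(0,5)$ | $5+s/M$ |
| | $(5,3)$ | $1+s/M$ |
| backward arcs | $(2,4)$, $(3,5)$ | $1+s$ |

The two side routes have the same total cost function. The backward arcs matter only in the first two bush updates. We write $B^*$ for the bush formed by the other eight arcs.

**Proposition 3.1.** *Run Algorithm 1 on this network with any of the rules (B1)–(B3), and any positive number of passes in each iteration. Then no tie occurs in the choice of a path. The flow converges to the flow $\bar x$ with $M$ units on the main arcs and the connector, and one unit on the bypass. The average travel time at $\bar x$ is at least $3M$, while the equilibrium travel time is less than $9$.*

The idea is that the longest used path always contains a side route with very little flow. Only this amount can be moved to the bypass, and a side route is refilled before the next pass.

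Assume that $M+\sigma$ units cross the blocks, with $0<\sigma\le1$. If the side route of a block carries $s$, its cost exceeds that of the main arc by

$$
\psi_\sigma(s)=s^2+4s-\sigma .
$$

A Newton shift in this block, computed with current costs and not truncated, replaces $s$ with

$$
N_\sigma(s)=s-\frac{\psi_\sigma(s)}{\psi_\sigma'(s)}=\frac{s^2+\sigma}{2s+4}.
$$

In particular $N_\sigma(0)=\sigma/4$. We say that $s$ is *$\sigma$-primed* if $0<s\le\sigma/2$ and $\psi_\sigma(s)>0$.

**Lemma 3.1.** *Let $0<\sigma\le 1$.*

1. *If $s$ is $\sigma$-primed, then $s>\sigma/5$ and $N_\sigma(s)$ is $\sigma$-primed.*
2. *The value $\sigma/4$ is $\sigma'$-primed for every $\sigma'\in[\sigma/2,\sigma]$.*

*Proof.* If $s$ is $\sigma$-primed then $\sigma<s(s+4)<5s$ and $0<N_\sigma(s)<s$. By Taylor's formula $\psi_\sigma(N_\sigma(s))=(N_\sigma(s)-s)^2>0$. For the second claim, we have $\sigma/4\le\sigma'/2$ and $\psi_{\sigma'}(\sigma/4)=\sigma^2/16+\sigma-\sigma'>0$. ∎

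*Proof of Proposition 3.1.* We call a block *primed* if its side flow is $\sigma$-primed, and *empty* if its side flow is zero. We say that the method is *trapped* if the bush is $B^*$, $0<\sigma\le1$, and one of the following holds:

- one block is primed and the other is empty;
- the rule is (B3), and both blocks are primed with the same side flow.

**The method becomes trapped.** The initial tree consists of the main arcs, the connector and the backward arcs. After the demand is loaded, the main arcs and the connector cost $M+2$ each. Thus

$$
U_1=M+2,\quad U_2=2(M+2),\quad U_3=3(M+2),\quad U_4=U_2+1,\quad U_5=U_3+1,
$$

and the first enlargement adds exactly $(0,1)'$, $(1,4)$ and $(0,5)$. The nodes 4 and 5 have no inflow, and the nodes 2 and 3 have a single entering bush arc. Hence the passes of the first iteration act only at node 1, with $\sigma=1$. By Lemma 3.1 block 1 is primed after each of them.

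In the second iteration the shortest path tree enters 4 through $(1,4)$ and 5 through $(0,5)$, so the backward arcs are deleted. We then have $U_4+1=U_1+M+1<U_2$ and $U_5+1=6<U_3$. The enlargement is therefore $B^*$, and the method is trapped.

**Bush updates keep it trapped.** An unused arc of $B^*$ lies on the bypass or on the side route of an empty block. Such a side route is strictly cheaper than the main arc, since $\psi_\sigma(0)<0$. The bypass costs less than $7$, while every route through the blocks costs at least $3(M+1)\ge33$. Thus every unused arc is in the shortest path tree, and nothing is deleted. A backward arc would create a cycle, so by Lemma 2.1 nothing is added.

**Passes keep it trapped.** The nodes 4 and 5 have a single entering arc in $B^*$, and the nodes $3,2,1$ are visited in this order. Let $s$ be the side flow of a primed block.

At node 3 the path $P$ is the bypass. The path $Q$ takes the side route of each primed block, the main arc of an empty block, and the connector. Its bottleneck is $\bar\alpha=s\le1/2$. The gap is at least $26$, and the denominator in (3.1) is at most $4+4+1+2/M<10$. Hence the shift is short. After it both blocks are empty, and $\sigma$ is replaced by

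$$
\sigma'=\sigma-s\in[\sigma/2,\ 4\sigma/5], \tag{3.2}
$$

where we used Lemma 3.1. At the nodes 2 and 1 the segments $P$ and $Q$ lie within the corresponding block. We distinguish three cases.

**Case 1:** rule (B1). In the block that was primed, the stored path $Q$ is the side route. It now has no flow, so nothing moves. In the block that was empty, the stored costs give the new side flow $\sigma/4$, which is $\sigma'$-primed by Lemma 3.1.

**Case 2:** rule (B2). The block that was primed stays empty as in Case 1. The other block receives the side flow $\sigma'/4$, which is $\sigma'$-primed.

**Case 3:** rule (B3). In both blocks $Q$ is now the main arc and $P$ is the side route. Both blocks receive the side flow $\sigma'/4$.

In each case the method is trapped again. Every comparison between paths made above is strict.

By (3.2) we have $\sigma\to0$, and the side flows are at most $\sigma/2$. Hence the flow converges to $\bar x$. There $M$ of the $M+1$ units pay $3(M+1)$. At equilibrium no unit pays more than the cost of the bypass, which is at most $6+2(M+1)/M<9$. ∎

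**Remark 3.1.** If Step 4 is repeated until the bush is equilibrated within a small tolerance, then the second iteration never ends, since the gap at node 3 stays above 26.

**Remark 3.2.** Discarding flows below a tolerance $\tau$ can still leave order $1/\tau$ passes. Give the two main arcs the constant cost $M+1+\varepsilon$, with $0<\varepsilon\le 1$. Start on $B^*$ with no flow on the bypass and side flows $\varepsilon/3$ and $0$. The difference $\psi$ becomes $s^2+3s-\varepsilon$, and the Newton step from an empty block is $\varepsilon/3$. As in the proof above, each pass moves exactly $\varepsilon/3$ to the bypass as long as the blocks carry at least one unit. This lasts at least $3M/\varepsilon$ passes, and no positive flow is ever smaller than $\varepsilon/3$.

**Remark 3.3.** Jamming from a warm start also occurs with BPR costs. Let $w(s)$ be the cost of each side route and $t(y)$ that of each main arc. Assume that they are $C^2$, that the bypass is strictly cheapest at $\bar x$, and that

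$$
w(0)=t(M),\qquad w'(0)>3t'(M)>0,\qquad w''(0)>t''(M).
$$

For small $\sigma$, the function $\psi_\sigma(s)=w(s)-t(M+\sigma-s)$ is strictly convex in $s\in[0,\sigma]$ and decreasing in $\sigma$. Its zero and the Newton step from $0$ are both $\kappa\sigma+o(\sigma)$, with $\kappa=t'(M)/(w'(0)+t'(M))\in(0,1/4)$. These properties give the same invariance argument, with another contraction factor in (3.2). For instance, take $M=1$ and $t(y)=3+y^4/4$. Form each side route with two arcs of costs $1+s^4$ and $5/4+s^4$, and place a unit demand at the node between them. Then $w(s)=9/4+(1+s)^4+s^4$ satisfies the displayed conditions.

### 3.3 Exact line search

In Proposition 3.1 the Newton step overshoots slightly, and this makes a side route strictly longest. The next example shows that overshooting is not essential. Its costs are affine, so that (3.1) with current costs is an exact line search.

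**Proposition 3.2.** *There are a network with one origin-destination pair and strictly increasing affine costs, and a starting flow, such that Algorithm 1 with rule (B3) converges to a non-equilibrium flow however ties are broken.*

*Proof.* For $i=1,2$, block $i$ has a side arc $(i-1,i)$ of cost $2+4M+9s$, two twin arcs $(i-1,i')$ of cost $1+6s$, and an arc $(i',i)$ of cost $1+s$. The connector $(2,3)$ costs $1+s$ and the bypass $(0,3)$ costs $6+s$. The demand from $0$ to $3$ is $M+1$, with $M\ge10$, and the bush is the whole network.

Let $M+\sigma$ units cross the blocks. If the twins of a block carry equal flows and its side flow is $s$, then the side arc exceeds the other two routes in cost by $13s-4\sigma$. We claim that passes preserve the following state:

- $0<\sigma<1$, and the twins of each block carry equal flows;
- one block has side flow $s\in(4\sigma/13,\sigma/2]$, and the other has side flow $\sigma/4$.

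In this state all arcs are used, so bush updates have no effect. We call the two blocks high and low, in this order.

The longest path to node 3 takes the side arc of the high block and a twin of the low block. The gap with the bypass is at least $88$ and the slopes sum to $18$. The shift is therefore short, with size $s$, and $\sigma'=\sigma-s\in[\sigma/2,9\sigma/13)$.

In the high block the side arc is now empty. The shift at its end node has gap $4\sigma'$ and slopes summing to $16$, so the new side flow is $\sigma'/4$. The next shift equalizes the twins.

In the low block, subtract $2+4M$ from the costs of the three routes. The route through the drained twin, the side arc, and the route through the other twin then cost, respectively,

$$
3\sigma-7s\ <\ 9\sigma/4\ <\ 3\sigma-s .
$$

Both the shortest and the longest path to the end node $i$ thus finish with $(i',i)$, and no shift is done there. The shift at $i'$ equalizes the twins. The side flow is still $\sigma/4$, and

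$$
4\sigma'/13<13\sigma'/36<\sigma/4\le\sigma'/2 .
$$

This proves the claim, with the roles of the blocks exchanged. Hence $\sigma\to0$. In the limit $M$ units use routes of cost $9M+5$, while the bypass costs $7$. ∎

## 4 Bush-based methods with chained passes

In this section, we state two conditions on the labels of a bush-based method. We then modify Algorithm B so that they hold.

### 4.1 Relaxation conditions

Consider a method generating feasible flows $z_k$ with bushes $B^r_k$ and costs $c_k=t(x_k)$. Assume that $\delta_k=f(z_k)-f(z_{k+1})\ge0$, and write $U^{r,k}_j=U_j(B^r_k,c_k)$. We require, for a fixed $A>0$ and all $k$,

$$
\|c_{k+1}-c_k\|_1\le A\sqrt{\delta_k}, \tag{C1}
$$

$$
U^{r,k+1}_j\le U_i^{r,k}+c_{k,e}+A\sqrt{\delta_k}\quad\text{for every origin } r\text{ and every arc } e=(i,j)\text{ of }G. \tag{C2}
$$

These conditions do not ask for progress in the objective at every iteration. They say that an iteration with little progress is an approximate Bellman-Ford step for the longest path labels.

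### 4.2 The chained pass

We call a stepsize *admissible* if $\alpha=0$ when $g\le0$, and otherwise

$$
\min\Big\{\bar\alpha,\frac{g}{2nL}\Big\}\le\alpha\le\bar\alpha,\qquad g(\alpha)\ge0 . \tag{4.1}
$$

Here $g$ is computed with the current costs. Since $g(\alpha)\ge g-nL\alpha$, exact line search is admissible. For differentiable costs, so is the step (3.1) halved until $g(\alpha)\ge0$, where the quotient is read as $+\infty$ if the denominator vanishes. Neither rule requires knowledge of $L$.

**Lemma 4.1.** *Suppose that an admissible shift decreases $f$ by $\delta$. Then $\delta\geq0$, and the cost vector changes by at most $\sqrt{3nL\delta}$ in $\|\cdot\|_1$. If the shift is not short, then also $g\le\sqrt{3nL\delta}$.*

The proof is in Section 8.1. The modified method is Algorithm 2, where $p\ge0$ is a fixed integer.

| **Algorithm 2:** Algorithm B with a chained pass |
|---|
| **Initialization.** Any feasible flow with bushes $B^r$. |
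| 1. **for** every origin $r$: |
| 2. &emsp; let $B$ be the enlargement of $B^r$ for the current costs |
| 3. &emsp; do at most $p$ ordinary passes on $B$, with admissible stepsizes |
| 4. &emsp; do a chained pass on $B$, and let $T$ be its tree |
| 5. &emsp; let $B^r$ consist of $T$ and the arcs used by $r$ |
| 6. go to Step 1. |

| **Algorithm 3:** Chained pass on $B$ |
|---|
| **Initialization.** Let $\bar c$ be the current costs and $T$ a shortest path tree of $B$ for $\bar c$. Let $T_j$ be the path from $r$ to $j$ in $T$. For $e=(i,j)\in B$ set $\rho_e=\ell_i(B,\bar c)+\bar c_e-\ell_j(B,\bar c)$. |
| 1. **for** every $j\ne r$, in a depth-first preorder of $T$: |
| 2. &emsp; **while** a used arc outside $T$ enters $j$: |
| 3. &emsp;&emsp; select such an arc $e$ with the largest $\rho_e$ |
| 4. &emsp;&emsp; extend $e$ backward along used arcs until a node $w$ of $T_j$ is met, obtaining a path $Q$ from $w$ to $j$ |
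| 5. &emsp;&emsp; do an admissible shift from $Q$ to the part $P$ of $T_j$ between $w$ and $j$ |
| 6. &emsp;&emsp; **if** the shift is not short, leave the while loop. |

Step 4 of Algorithm 3 is well defined. Indeed, every node other than $r$ with a used outgoing arc has a used incoming arc, $B$ is acyclic, and $r$ belongs to $T_j$. No arc of $Q$ lies in $T_j$, because $e\notin T$ and the other arcs of $Q$ have their heads outside $T_j$. The tree and the reduced costs $\rho$ stay fixed during the pass, with $\rho\ge0$ on $B$ and $\rho=0$ on $T$.

**Lemma 4.2.** *A chained pass ends after at most $3m$ shifts.*

*Proof.* While the node $j$ is visited, only arcs of $T_j$ gain flow, and none of them loses flow. An arc outside $T$ therefore never gains flow, and it is emptied at most once. An arc of $T$ with head $v$ belongs to $T_j$ exactly when $j$ is in the subtree rooted at $v$. These nodes are consecutive in a preorder, so the arc is emptied at most once before them and at most once after them.

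Every short shift empties an arc. Hence there are at most $m+n-1$ short shifts, and at most one further shift for each of the $n-1$ nodes. We conclude using $n-1\le m$. ∎

An iteration of Algorithm 2 is one execution of the loop over all origins.

**Proposition 4.1.** *Algorithm 2 satisfies (C1) and (C2) with $A^2=3n^3RL(3m+pn)$.*

*Proof.* Let $V_k$ be the sum of the quantities $\sqrt{3nL\delta}$ of Lemma 4.1 over the shifts of iteration $k$. By Lemma 4.2 there are at most $R(3m+pn)$ shifts, and their decreases sum to $\delta_k$. The Cauchy-Schwarz inequality gives

$$
nV_k\le A\sqrt{\delta_k}. \tag{4.2}
$$

By Lemma 4.1 the total variation of the costs during the iteration, measured in $\|\cdot\|_1$, is at most $V_k$. This proves (C1).

Fix an origin $r$ and consider its chained pass. We claim that

$$
\rho_e\le V_k\quad\text{for every }e\in B^r_{k+1}. \tag{4.3}
$$

This is clear for $e\in T$. Arcs outside $T$ never gain flow, so it suffices to bound $\rho$ on the used arcs outside $T$ that enter $j$ when the while loop at $j$ ends. If there are any, the loop ended with a shift that was not short. Let $e,Q,P,g$ refer to this shift, and let $c$ be the costs just before it. Then

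$$
\rho_e\le\sum_{e'\in Q}\rho_{e'}=\bar c(Q)-\bar c(P)\le g+\|c-\bar c\|_1\le V_k,
$$

where we used $\rho\ge0$ in the first inequality and $P\subset T$ in the equality. In the last inequality we applied Lemma 4.1 to this shift to bound $g$, and to the earlier shifts to bound $\|c-\bar c\|_1$. Since $\rho_e$ was maximal, (4.3) follows.

Let now $c'$ be the costs in Step 2 of Algorithm 2, and let $e=(i,j)$ be any arc of $G$. We have

$$
\begin{aligned}
U^{r,k+1}_j&\le U_j(B^r_{k+1},\bar c)+\|c_{k+1}-\bar c\|_1\\
&\le \ell_j(B,\bar c)+(n-1)V_k+\|c_{k+1}-\bar c\|_1\\
&\le U_i(B^r_k,c')+c'_e+(n-1)V_k+\|c_{k+1}-\bar c\|_1+\|\bar c-c'\|_1\\
&\le U_i^{r,k}+c_{k,e}+(n-1)V_k+\|c_{k+1}-\bar c\|_1+\|\bar c-c'\|_1+\|c'-c_k\|_1 .
\end{aligned}
$$

The second inequality follows by summing (4.3) along a path, and the third from Lemma 2.1. The fourth holds because a path ending at $i$ does not contain $e$. The three norms sum to at most $V_k$, so (C2) follows from (4.2). ∎

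## 5 Convergence properties

We first derive rates for any method satisfying (C1) and (C2), and then apply them to Algorithm 2. Let $h_k=f(z_k)-f^*$, let $\Gamma_k$ be the value of $\Gamma$ at iteration $k$, and set $C=4nA^2$.

**Lemma 5.1.** *Under (C1) and (C2), for every $k\geq0$,*

$$
\Gamma_{k+n}^2\le C\,(h_k-h_{k+n}). \tag{5.1}
$$

*Proof.* Let $K=k+n$ and $W=A\sum_{l=k}^{K-1}\sqrt{\delta_l}$. Fix $r$ and $j\ne r$, and let $e_1,\dots,e_s$ be the arcs of a shortest path from $r$ to $j$ in $G$ for the costs $c_K$. We have $s<n$. We apply (C2) to the arc $e_i$ at the iteration $k_i=K-s+i-1$ and sum over $i$. The label of $r$ is always zero, so

$$
U_j^{r,K}\le\sum_{i=1}^s c_{k_i,e_i}+W\le\pi^r_j(c_K)+\sum_{l=k}^{K-1}\|c_{l+1}-c_l\|_1+W\le\pi^r_j(c_K)+2W,
$$

where we used that the arcs $e_i$ are distinct in the second inequality, and (C1) in the third. Thus $\Gamma_K\le2W$. Finally, $W^2\le nA^2(h_k-h_K)$ by the Cauchy-Schwarz inequality. ∎

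We say that the costs are *$\mu$-strongly increasing*, with $\mu>0$, if $t_e(s)-t_e(s')\ge\mu(s-s')$ for all $e$ and $0\le s'\le s\le D$.

**Proposition 5.1.** *Under (C1) and (C2) we have $\Gamma_{k+n}\le\sqrt{Ch_k}$, and the following rates hold.*

1. *For nondecreasing costs,*
$$h_k\le\frac{\max\{h_0,\,2CD^2\}}{\lfloor k/n\rfloor+1}.$$
2. *For $\mu$-strongly increasing costs,*
$$h_k\le\Big(1+\frac{\mu}{2CH^2}\Big)^{-\lfloor k/n\rfloor}h_0 .$$
3. *If $t_e(s)=a_e+d_es^\beta$ with $a_e\ge0$, $d_e>0$ and $\beta>1$, then $h_k=O\big(k^{-(\beta+1)/(\beta-1)}\big)$.*

*Proof.* The bound on $\Gamma_{k+n}$ follows from (5.1). Since $h_k$ is nonincreasing, it suffices to study $\eta_l=h_{ln}$, and we may assume that all these values are positive.

1. Proposition 2.1 and (5.1) give $\eta_{l+1}+\eta_{l+1}^2/(CD^2)\le\eta_l$. Let $E=\max\{h_0,2CD^2\}$, and assume by induction that $\eta_l\le E/(l+1)$. If $\eta_{l+1}>E/(l+2)$, then
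$$\eta_l>\frac{E}{l+2}+\frac{2E}{(l+2)^2}\ge\frac E{l+1},$$
a contradiction.

2. By optimality $\langle t(x^*),x_k-x^*\rangle\ge0$, so that
$$
h_k\ge\sum_e\int_{x_e^*}^{x_{k,e}}\big(t_e(s)-t_e(x^*_e)\big)\,ds. \tag{5.2}
$$
The right-hand side is at least $\frac\mu2\|x_k-x^*\|_2^2$. Proposition 2.1 then gives $h_k\le2H^2\Gamma_k^2/\mu$. By (5.1) we obtain $\eta_{l+1}\le(2CH^2/\mu)(\eta_l-\eta_{l+1})$, which is the claim.

3. Since $|s^\beta-s'^\beta|\ge|s-s'|^\beta$ for $s,s'\ge0$, inequality (5.2) implies $\|x_k-x^*\|_2=O(h_k^{1/(\beta+1)})$. Reasoning as in the previous point, we get $\eta_{l+1}^q\le K(\eta_l-\eta_{l+1})$ for $q=2\beta/(\beta+1)\in(1,2)$ and a constant $K$. If $\eta_{l+1}\ge\eta_l/2$, then
$$\eta_{l+1}^{1-q}-\eta_l^{1-q}\ge(q-1)\eta_l^{-q}(\eta_l-\eta_{l+1})\ge\frac{q-1}{2^qK}.$$
Otherwise the same difference is at least $(2^{q-1}-1)h_0^{1-q}$. Hence $\eta_l^{1-q}$ grows at least linearly in $l$, and we conclude because $1/(q-1)=(\beta+1)/(\beta-1)$. ∎

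**Corollary 5.1.** *Algorithm 2 satisfies the bounds of Proposition 5.1 with $C=12n^4RL(3m+pn)$. If the costs are $\mu$-strongly increasing, then the origin flows $z_k$ converge at a geometric rate to a single solution of (2.1). If moreover $R=1$ and $p=O(1)$, then for $0<\varepsilon\le h_0/2$ we have $h_k\le\varepsilon$ after*

$$
O\Big(n^5m^2\,\frac L\mu\,\log\frac{h_0}{\varepsilon}\Big)
$$

*iterations, each consisting of $O(m)$ shifts.*

*Proof.* The value of $C$ follows from Proposition 4.1, and the iteration bound from $H=\sqrt m$. With $\mu$-strongly increasing costs, a shift changes $z$ by at most $1/\mu$ times the change in the costs, both measured in $\|\cdot\|_1$. By (4.2) we then have

$$
\|z_{k+1}-z_k\|_1\le V_k/\mu\le A\sqrt{h_k}/\mu .
$$

The right-hand side decays geometrically, so $z_k$ converges at a geometric rate. The limit is optimal because $h_k\to0$. ∎

**Remark 5.1.** For given $L$ and $\mu$, the linear rate does not depend on the demands or on the smallest positive equilibrium flow. With several origins $H$ is a Hoffman constant, for which we claim no polynomial bound. The constant $C$ is polynomial for any number of origins.

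## 6 Analysis of the decomposition-invariant pairwise method

The method of [11] minimizes a smooth convex function $F$ over a polytope $\{v\ge0\mid \mathcal Av=b\}$ with 0/1 vertices. At the point $v$ it computes a vertex $v^+$ minimizing $\langle\nabla F(v),\cdot\rangle$, and a vertex $v^-$ maximizing this function over the smallest face containing $v$. With the line search option [11, Algorithm 3, Option 2], it then minimizes $F$ over the feasible points $v+\alpha(v^+-v^-)$ with $\alpha\ge0$. On the path polytope of an acyclic graph, $v^+$ is a shortest path and $v^-$ is a longest used path.

With slack variables, the cube $[0,1]^N$ is the path polytope of $N$ pairs of parallel arcs in series. If no partial derivative vanishes, the direction $v^+-v^-$ on the cube has a simple description. Each coordinate moves at unit speed against the sign of its partial derivative, unless it lies at a bound preventing this, in which case it stays fixed.

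**Proposition 6.1.** *There are a strongly convex quadratic on $[0,1]^6$ and a starting vertex such that the method with line search converges to a point that is not a minimizer. The vertices $v^+$ and $v^-$ are unique at every iteration.*

The construction uses the golden ratio recursion of the non-terminating examples for the Ford-Fulkerson algorithm [8], [21], and like them it has irrational data.

*Proof.* Let $\theta=(\sqrt5-1)/2$, so that $\theta^k=\theta^{k+1}+\theta^{k+2}$. For $(s,y)\in[0,1]^3\times[0,1]$ write $S=s_1+s_2+s_3$, and define

$$
F_0(s,y)=\tfrac12\|s\|_2^2-\tfrac18S^2+y+\tfrac12y^2 .
$$

This function is $\frac14$-strongly convex, with $\partial_{s_i}F_0=s_i-S/4$.

Assume that for some $k\ge2$, up to a permutation of the coordinates of $s$,

$$
s=(\theta^k,\theta^{k+1},0),\qquad y=\theta^2+\theta^{k-1}. \tag{6.1}
$$

Then $S=\theta^{k-1}$. Since $\theta^2>1/4$, the gradient has signs $(+,+,-,+)$ and the direction is $(-1,-1,1,-1)$. The largest feasible step is $\theta^{k+1}$. Along the whole segment the directional derivative is

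$$
-s_1-s_2+s_3+S/4-1-y\le\theta^3+\theta/4-1<0 .
$$

The method therefore takes the largest step, and reaches $s=(\theta^{k+2},0,\theta^{k+1})$, $y=\theta^2+\theta^k$. This is (6.1) with $k+1$ in place of $k$. The iterates converge to $(0,\theta^2)$, which is not optimal because $F_0(0,0)<F_0(0,\theta^2)$.

It remains to reach (6.1) from a vertex. We do this in Section 8.2 with two more coordinates, which are zero from the third step on. ∎

## 7 Conclusions

Shifting flow from a longest used route to a shortest one does not guarantee convergence, even with exact line search. We proved this for Algorithm B and for the decomposition-invariant pairwise method. For Algorithm B, admissible stepsizes and a final chained pass of at most $3m$ shifts suffice to obtain global rates on every network.

Our counterexamples are worst-case constructions in exact arithmetic, and we have not measured how often near-jamming occurs on real networks. It also remains open to find the best dependence of the rates on the size of the network.

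## 8 Appendix

### 8.1 Proofs for Sections 2 and 4

*Proof of Lemma 2.1.* The labels $U(B,c)$ are nondecreasing along the arcs of $B$ and strictly increasing along the added arcs. A cycle of $B^+=B^+(c)$ would thus be contained in $B$, which is acyclic. If $e\in B^+$, then $\ell_j(B^+,c)\le\ell_i(B^+,c)+c_e\le U_i(B,c)+c_e$. Otherwise $\ell_j(B^+,c)\le U_j(B,c)\le U_i(B,c)+c_e$ by the definition of $B^+$. ∎

*Proof of Proposition 2.1.* For $e=(i,j)$ let $\gamma^r_e=\pi^r_i(c)+c_e-\pi^r_j(c)\ge0$. The sum of $\gamma^r$ along a path from $r$ in $B^r$ is at most $\Gamma$. In particular $\gamma^r_e\le\Gamma$ on the arcs used by $r$. For every minimizer $\tilde z$ we have

$$
f(z)-f^*\le\sum_r\langle c,z^r-\tilde z^r\rangle=\sum_r\langle\gamma^r,z^r-\tilde z^r\rangle, \tag{8.1}
$$

where we used convexity in the inequality and flow conservation in the equality. The right-hand side is at most $\sum_r\langle\gamma^r,z^r\rangle$. Decomposing each $z^r$ into paths from $r$ bounds this sum by $D\Gamma$.

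The terms of (8.1) with $z^r_e=0$ are nonpositive, so we also have $f(z)-f^*\le\Gamma\|z-\tilde z\|_1$. By Hoffman's theorem [12], the distance of a point from the solution set of a feasible system of linear equations and inequalities is at most a constant times the norm of its residual. The constant depends only on the coefficient matrix and on the norms. We apply this to the system $\tilde z^r\in Z^r$, $\sum_r\tilde z^r=x^*$, whose solutions are all minimizers. This gives a minimizer with $\|z-\tilde z\|_1\le H\|x-x^*\|_2$. If $R=1$, then $z=x$ and $\tilde z=x^*$, so $H=\sqrt m$ suffices. ∎

*Proof of Lemma 4.1.* If $g\le0$ nothing changes and the statement is trivial. Let $g>0$. The function $g(\cdot)$ is nonincreasing, $nL$-Lipschitz and nonnegative on $[0,\alpha]$, and $\delta=\int_0^\alpha g(s)\,ds$.

The costs do not increase on $Q$ and do not decrease on $P$. Their change in $\|\cdot\|_1$ is thus $\nu=g-g(\alpha)\le\min\{g,nL\alpha\}$. Hence

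$$
\delta\ge\int_0^{\nu/(nL)}(\nu-nLs)\,ds=\frac{\nu^2}{2nL}.
$$

If the shift is not short, then $\alpha\ge g/(2nL)$ by (4.1), and

$$
\delta\ge\int_0^{g/(2nL)}(g-nLs)\,ds=\frac{3g^2}{8nL}\ge\frac{g^2}{3nL}. \qquad ∎
$$

### 8.2 Starting from a vertex in Proposition 6.1

Write $\xi=(s,y)$, and let $\xi^1=(1,0,0,1)$. For $q\in[0,1]^2$ define

$$
\Lambda(q)=(q_2-q_1,\ 2q_1-q_2,\ q_1+q_2,\ -q_1-q_2),\qquad \Phi(q)=\tfrac12(1+q_1+q_2)^2+2(q_1-\theta q_2)^2,
$$

$$
F(\xi,q)=F_0(\xi)+K_1\langle\xi-\xi^1,\Lambda(q)\rangle+K_2\Phi(q).
$$

We use four points $q^1,\dots,q^4$, at which direct substitution gives the following.

| Point | Signs of $\Lambda$ | $\nabla\Phi$ |
|---|---|---|
| $q^1=(1,0)$ | $(-,+,+,-)$ | $(6,\ 2-4\theta)$, with signs $(+,-)$ |
| $q^2=(\theta^2,\theta)$ | $(+,+,+,-)$ | $(2,2)$ |
| $q^3=(0,\theta^3)$ | $(+,-,+,-)$ | $(1+\theta^3-4\theta^4,\ 1+\theta^3+4\theta^5)$, with signs $(+,+)$ |
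| $q^4=(0,0)$ | $\Lambda=0$ | $(1,1)$ |

First choose $K_1$ so large that $\nabla_\xi F(\xi,q^i)$ has the signs of $\Lambda(q^i)$ for $i=1,2,3$ and all $\xi\in[0,1]^4$. Since $\nabla\Phi$ is affine, both of its components are positive on the segments $[q^2,q^3]$ and $[q^3,q^4]$. The gradient $\nabla_\xi F$ does not depend on $K_2$. We can therefore choose $K_2$ so large that $F$ is strongly convex and

$$
\min\{\partial_{q_1}F,\partial_{q_2}F\}>\|\nabla_\xi F\|_1 \tag{8.2}
$$

for all $\xi\in[0,1]^4$ and all $q$ on these two segments.

We start from the vertex $(\xi^1,q^1)$.

**Step 1.** All the coordinates of $\xi$ are held at their bounds, and $q$ moves along $(-1,1)$. The derivative of $\Phi$ in this direction vanishes at $q^2$, so the line search returns $(\xi^1,q^2)$.

**Step 2.** The coordinates $s_1,q_1,q_2$ decrease and the others stay fixed. By (8.2) the step is the largest feasible one, namely $\theta^2$. We reach $\xi=(\theta,0,0,1)$ and $q=q^3$.

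**Step 3.** The coordinates $s_1,q_2$ decrease, $s_2$ increases, and the others stay fixed. By (8.2) the step is again the largest feasible one, namely $\theta^3$. We reach $\xi=(\theta^2,\theta^3,0,1)$ and $q=0$.

This is (6.1) with $k=2$. From now on $q$ stays at zero by (8.2), and $F(\cdot,0)$ differs from $F_0$ by a constant. The iterates thus follow the sequence of Section 6. No partial derivative vanishes at any iterate, so $v^+$ and $v^-$ are always unique. ∎
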